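# A short proof of the Heng–Licata covering theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heng and Licata attach a triangulated category to a Coxeter graph. Their main theorem says that a component of its space of fusion-equivariant stability conditions covers a hyperplane complement, with spherical twists as deck transformations. We derive this from two elementary lemmas about hearts whose phases lie in an interval of length two. We use neither Bridgeland's deformation theorem nor any outside existence theorem for semistable objects. We also show that the statement must be corrected when the graph has two or more components of infinite type.

## 1. Introduction

Let $\Gamma$ be a Coxeter graph with finite vertex set $S$ and Coxeter group $W$. Heng and Licata [HL] construct a fusion category $\mathcal C$, a triangulated $\mathcal C$-module category $\mathcal D$, and twists $T_s$ of $\mathcal D$. Put $G=\langle T_s:s\in S\rangle$ and $\widehat G=\langle G,[2]\rangle$.

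They also define a hyperplane complement $\Upsilon_{\rm reg}$. The group $\pi_1(\Upsilon_{\rm reg}/W)$ is the Artin group, with standard generators $\gamma_s$, times an infinite cyclic group $\langle\zeta\rangle$ if $W$ is infinite. All definitions are recalled in §2.

**Theorem.** *Suppose that $\Gamma$ is connected or, more generally, has at most one component of infinite type.*

1. *The central charge map $\mathcal Z$ on the distinguished component $\operatorname{Stab}^\dagger_{\mathcal C}(\mathcal D)$ is a covering map onto $\Upsilon_{\rm reg}$.*
2. *The composite $\operatorname{Stab}^\dagger_{\mathcal C}(\mathcal D)\to\Upsilon_{\rm reg}/W$ is a regular covering. The deck transformation of $\gamma_s$ is $T_s$, and that of $\zeta$ is $[2]$.*
3. *The group $G$ acts freely. The assignment $\gamma_s\mapsto T_s$, $\zeta\mapsto[2]$ defines a homomorphism $\pi_1(\Upsilon_{\rm reg}/W)\to\widehat G$, through which the deck action factors.*

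This is [HL, Theorems 1.1 and 7.7], together with the freeness proved in [HL, §7.7]. The hypothesis on components is not stated there, but part 1 is false for every graph that violates it. In §7 we show this and prove the correct statement for those graphs.

### Previous work

The covering theorem is due to Thomas [Th] in type $A$, Bridgeland [Br2] in finite and affine $ADE$ type, and Ikeda [Ik] in symmetric Kac–Moody type. Qiu and Zhang [QZ] treat the finite Coxeter types.

Bayer [Ba] gives a short covering theorem for 2-Calabi–Yau categories, over a locus of charges with definite kernel. As he notes, identifying a whole component requires in addition the existence of stable objects. For general Coxeter graphs, the only proof I know is that of [HL], which follows Ikeda's strategy.

### What is new

The new part is the argument of §§3–5. It compares with [HL] as follows.

| Step | In [HL] | Here |
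|---|---|---|
| Local structure | Deformation theorems of [Br1] and [DHL] | Not needed |
| Covering property | Wall-crossing lemmas taken from [Br2, Ik], then freeness, proper discontinuity and identification of the quotient | Lemma 3 |
| Real roots | The construction of stable spherical objects in [BDL] | Lemma 3 again |
| Imaginary cone | Dyer's theorem on limit roots, and convexity | Lemma 6 |
| Braid relations | A rank two computation with fusion rules | A consequence of the theorem |

The fourth row also repairs a gap. In [HL, §7.6], non-vanishing of a central charge is passed from limit roots to their convex hull. This is valid inside a chamber. It is needed, however, at limit points of the union of the chambers, where convexity does not suffice, as §7 shows.

We use basic facts on hearts and slicings [Br1], classical Coxeter theory [Hu, §§5.4, 5.13, 6.4], the Perron–Frobenius theorem, and van der Lek's computation of the fundamental group. No result of [HL] is assumed. The facts in §2 are known, and we include short proofs for completeness.

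## 2. The setting

### 2.1. The hyperplane complement

Let $V$ be the real vector space with basis $(\alpha_s)_{s\in S}$ and form $B(\alpha_s,\alpha_t)=-2\cos(\pi/m_{st})$. The group $W$ acts faithfully by $sv=v-B(\alpha_s,v)\alpha_s$. The *roots* are the vectors $w\alpha_s$. Write $v\ge0$ if all coordinates of $v$ are nonnegative, and let $h(v)$ be their sum. Define

$$K=\{v\ge0: B(v,\alpha_s)\le0\text{ for all }s\},\qquad I=\overline{WK},$$

$$\Upsilon_{\rm reg}=\{Z\in\operatorname{Hom}_{\mathbb R}(V,\mathbb C): Z\text{ vanishes on no root and nowhere on }I\setminus0\},$$

$$C=\{Z:\operatorname{Im}Z(\alpha_s)>0\text{ for all }s\}.$$

**Lemma 1** (Dyer [Dy]). *We have $I=\{v: wv\ge0\text{ for all }w\in W\}$.*

*Proof.* Call the right side $I'$. For a reduced word $w=s_1\cdots s_\ell$,

$$wu=u-\sum_j B(u,\alpha_{s_j})\,s_1\cdots s_{j-1}\alpha_{s_j}.\tag{1}$$

Each root $\alpha$ in this sum is positive, and $h(\alpha)\ge1$ because $2=B(\alpha,\alpha)\le2h(\alpha)^2$. In particular $K\subset I'$, so $I\subset I'$.

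Both cones split over the components of $\Gamma$, so for the converse assume $\Gamma$ connected. For any $v\in I'$, the function $h$ attains its minimum on $\overline{Wv}$. A minimum point $k$ lies in $K$, since $h(sk)=h(k)-B(k,\alpha_s)$.

If $B$ is positive semidefinite, then $B(v,v)=B(k,k)\le0$. So $v$ is in the radical of $B$, and $v\in K$.

Otherwise, Perron–Frobenius gives $u\ge0$ with all $B(u,\alpha_s)<0$. For $\epsilon>0$, (1) shows that $h(w(v+\epsilon u))\to\infty$ with the length of $w$. The orbit of $v+\epsilon u\in I'$ is therefore closed, so it meets $K$. Let $\epsilon\to0$. ∎

Thus $I$ is the cone dual to the Tits cone $\Theta\subset V^*$. Since $\Theta$ is convex, its interior $\Theta^\circ$ consists of the forms that are positive on $I\setminus0$. Also $I=0$ exactly when $W$ is finite. It follows that

$$\Upsilon_{\rm reg}=\bigcup_{\phi\in\mathbb R,\ w\in W}e^{i\pi\phi}\,wC.\tag{2}$$

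The inclusion $\supset$ is clear. If $Z\in\Upsilon_{\rm reg}$, the compact convex set $Z(I\cap\{h=1\})$ misses $0$. Hence $\operatorname{Im}(e^{-i\pi\phi}Z)\in\Theta$ for an interval of values $\phi$. Only countably many of these forms vanish on a root, and the others lie in open chambers. This proves (2). The sets $wC$ are disjoint, so $\Upsilon_{\rm reg}\to\Upsilon_{\rm reg}/W$ is a covering.

Take the base point $Z_0=ih$. For $0\le\theta\le1$ put

$$\gamma_s(\theta)=Z_0+\tfrac i2(e^{i\pi\theta}-1)B(\alpha_s,-),\qquad \zeta(\theta)=e^{-2\pi i\theta}Z_0 .$$

The path $\gamma_s$ runs from $Z_0$ to $sZ_0$. It lies in $C$ for $\theta<\frac12$ and in $sC$ for $\theta>\frac12$. Along it, $Z(\alpha_s)=ie^{i\pi\theta}$ and $\operatorname{Im}Z(\alpha_t)\ge1$ for $t\ne s$.

Let $\Omega=\{Z\in\Upsilon_{\rm reg}:\operatorname{Im}Z\in\Theta^\circ\}$. Van der Lek's theorem [vdL] says that $\pi_1(\Omega/W)$ is the Artin group of $\Gamma$, with standard generators $\gamma_s$. If $W$ is finite, then $\Omega=\Upsilon_{\rm reg}$.

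If $W$ is infinite, follow [Ik] and let $N\subset\Upsilon_{\rm reg}$ be the set of $Z$ for which the sector $Z(I)$ is bisected by $i\mathbb R_{>0}$. Rotation gives a homeomorphism $\Upsilon_{\rm reg}\cong S^1\times N$ and a deformation retraction of $\Omega$ onto $N$. Both are $W$-equivariant. Hence $\pi_1(\Upsilon_{\rm reg}/W)=\langle\zeta\rangle\times\pi_1(\Omega/W)$.

### 2.2. The category

We need only the following about $\mathcal C$. It is a fusion category over $\mathbb C$, with Frobenius–Perron dimension $d$. For $s\ne t$ it has self-dual objects $\Pi_{st}=\Pi_{ts}$ with $d(\Pi_{st})=-B(\alpha_s,\alpha_t)$. Put $\Pi_{ss}=0$.

The zigzag algebra $A$ is the graded algebra in $\mathcal C$ with idempotents $e_s$ and

$$e_sAe_s=\mathbf 1\oplus\mathbf 1\langle2\rangle,\qquad e_sAe_t=\Pi_{st}\langle1\rangle\quad(s\ne t).$$

Here $\langle k\rangle$ raises internal degree by $k$. The only nonzero products of parts of positive degree are the evaluations $e_sAe_t\otimes e_tAe_s\to\mathbf 1\langle2\rangle$.

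Put $P_s=Ae_s$. For $a=(s,E)$ in $\check S=S\times\operatorname{Irr}\mathcal C$, put $P_a=P_s\otimes E$. Then $\mathcal D$ is the homotopy category of bounded complexes of finite sums of the modules $P_a\langle k\rangle$. The category $\mathcal C$ acts by tensoring on the right.

Write $\{k\}=\langle k\rangle[k]$ and $\operatorname{Ext}^r(M,N)=\bigoplus_k\operatorname{Hom}(M,N\{k\}[r])$. For $a=(s,E)$ and $b=(t,F)$, let $n_{ab}=n_{ba}$ be the multiplicity of $E$ in $\Pi_{st}\otimes F$. A module map out of $P_a$ is the same as a map from $E$ to the $e_s$-part of the target. Therefore $\operatorname{Ext}^r(P_a,P_b)=\operatorname{Hom}(E\langle r\rangle,e_sAe_t\otimes F)$, and

$$\dim\operatorname{Ext}^r(P_a,P_b)=\begin{cases}\delta_{ab}&r=0,2,\\ n_{ab}&r=1,\\0&\text{otherwise.}\end{cases}\tag{3}$$

The *linear heart* $\mathcal H$ is the extension closure of the objects $P_a\{k\}$. In any complex, cancel the invertible components of the differential. Each remaining component lowers the internal shift, so for every $r_0$ the summands $P_a\{k\}[r]$ with $r\ge r_0$ form a subcomplex. Together with (3) and [Br1, Lemma 3.2], this shows that $\mathcal H$ is the heart of a bounded t-structure. It has finite length, and its simple objects are the $P_a\{k\}$.

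The lattice $\Lambda=K_0(\mathcal D)/(1-\{1\})$ has basis $\beta_a=[P_a]$. Give it the form $(\beta_a,\beta_b)=2\delta_{ab}-n_{ab}$. By (3) and induction on length, for $M,N\in\mathcal H$ we have

$$([M],[N])=\dim\operatorname{Ext}^0(M,N)-\dim\operatorname{Ext}^1(M,N)+\dim\operatorname{Ext}^2(M,N).\tag{4}$$

Define $p:\Lambda_{\mathbb R}\to V$ by $p(\beta_{(s,E)})=d(E)\alpha_s$, and put $\operatorname{cl}M=p[M]$.

The twists are given by tensoring over $A$ with the bimodule complexes

$$T_s=(Q_s\to A),\qquad T_s^{-1}=(A\to Q_s\langle-2\rangle),\qquad Q_s=Ae_s\otimes e_sA.$$

Here $A$ is in degree $0$, and the maps are multiplication and its dual. They are mutually inverse by the usual computation [KS]: either product is

$$Q_s\to A\oplus Q_s\oplus Q_s\langle-2\rangle\to Q_s\langle-2\rangle,$$

and cancelling the two identity components leaves $A$.

The twists commute with $\{1\}$ and with $\mathcal C$. For $t\ne s$, the complex $T_s^{\pm1}P_t$ has the two terms $P_t$ and $P_s\otimes\Pi_{st}\{\pm1\}$. For $t=s$, one copy of $P_s$ cancels. Thus

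$$T_s^{\pm1}P_s=P_s\{\pm2\}[\mp1],\qquad T_s^{\pm1}P_t\in\mathcal H\quad(t\ne s),\tag{5}$$

and $\operatorname{cl}(T_sM)=s\operatorname{cl}M$. This gives a surjection $\widehat G\to W$, whose kernel we call $\widehat G_0$.

### 2.3. Stability conditions

Let $X=\operatorname{Stab}_{\mathcal C}(\mathcal D)$ be the set of Bridgeland stability conditions $\sigma=(Z,\mathcal P)$ with three properties:

- The central charge has the form $Z(M)=Z(\operatorname{cl}M)$ with $Z\in\operatorname{Hom}_{\mathbb R}(V,\mathbb C)$.
- Each $\mathcal P(\phi)$ is preserved by $\mathcal C$.
- (Support property.) There is $c$ with $\|[M]\|\le c|Z(M)|$ for all semistable $M$.

The topology is the usual one [Ba, §2]. It is given by the map $\mathcal Z(\sigma)=Z$ together with the distance between slicings,

$$\operatorname{dist}(\sigma,\tau)=\sup_{M\ne0}|\phi^\pm_\sigma(M)-\phi^\pm_\tau(M)|,$$

where $\phi^\pm$ are the extreme Harder–Narasimhan (HN) phases. The component $\operatorname{Stab}^\dagger_{\mathcal C}(\mathcal D)$ is the one containing the points with $\mathcal P(0,1]=\mathcal H$.

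The group $\widehat G$ acts on $X$, lifting the action of $W$ on charges. It commutes with the rotation action of $\mathbb R$, given by $\theta\cdot(Z,\mathcal P)=(e^{-i\pi\theta}Z,\mathcal P(\cdot+\theta))$. Rotation by $2$ is the action of $[2]$.

Call $\sigma$ *periodic* if it is fixed by $\{1\}$. The periodic points form a closed set, invariant under $\mathbb R\times G$. For periodic $\sigma$, an interval $J$ and $g\in\widehat G$,

$$g\mathcal H\subset\mathcal P(J)\iff gP_s\in\mathcal P(J)\text{ for all }s\in S,\tag{6}$$

because $\mathcal P(J)$ is closed under $\mathcal C$, $\{\pm1\}$ and extensions. We also use that nested hearts of bounded t-structures are equal.

**Lemma 2.** *The set $O=\{\sigma\in X:\mathcal H\subset\mathcal P(0,1)\}$ is open and consists of periodic points. The map $\mathcal Z:O\to C$ is a homeomorphism.*

*Proof.* A point lies in $O$ exactly when it has heart $\mathcal P(0,1]=\mathcal H$ and charge in $C$. It then satisfies $\mathcal H\subset\mathcal P[\epsilon,1-\epsilon]$ for some $\epsilon>0$, so $O$ is open.

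Since $\mathcal H$ has finite length, each $Z\in C$ determines a unique slicing with heart $\mathcal H$ [Br1, Propositions 2.4 and 5.3]. It is periodic by uniqueness. The support property holds because $\operatorname{Im}Z$ is positive on every $\beta_a$.

We check that $\mathcal C$ preserves this slicing, which is a case of a result of [DHL]. Let $M\in\mathcal H$ be semistable. Each functor $-\otimes E$ is exact on $\mathcal H$ and multiplies charges by $d(E)$. Choose a simple $E$ maximising $\psi=\phi^+(M\otimes E)$, and let $N\subset M\otimes E$ be the first HN factor. The subobject $N\otimes E^*$ of $M\otimes E\otimes E^*$ has phase $\psi$ and $\phi^+\le\psi$, so it is semistable. By adjunction it has a nonzero map to $M$. Hence $\psi\le\phi(M)$, and every $M\otimes F$ lies in $\mathcal P(\phi(M))$.

Finally, $\phi^+(M)$ and $\phi^-(M)$ for $M\in\mathcal H$ are the extreme phases of its subobjects and quotients. The phase of $Z(v)$ is continuous in $Z\in C$, uniformly in nonzero $v\ge0$. So the slicing depends continuously on $Z$. ∎

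Put

$$U=(\mathbb R\times G)\,O=\{\sigma\in X: g\mathcal H\subset\mathcal P(\psi,\psi+1)\text{ for some }g\in G,\ \psi\in\mathbb R\}.$$

This set is open, its points are periodic, and $\mathcal Z(U)=\Upsilon_{\rm reg}$ by (2). We will show that $U$ is a connected covering space of $\Upsilon_{\rm reg}$ (§3) and that it is closed in $X$ (§§4–5).

## 3. The covering

Fix a periodic $\sigma$ and $\phi\in\mathbb R$, and let $\mathcal L$ be the heart $\mathcal P(\phi-1,\phi]$. Say that $g\in G$ *fits at $\phi$* if

$$g\mathcal H\subset\mathcal P(\phi-1,\phi+1].$$

In that case each $M\in g\mathcal H$ has a truncation triangle $M^+\to M\to M^-$ with $M^+\in\mathcal L[1]$ and $M^-\in\mathcal L$.

**Lemma 3.** *Suppose that $g$ fits at $\phi$.*

(a) *If $M\in g\mathcal H$, then $M^\pm\in g\mathcal H$. In particular, each $gP_s$ lies in $\mathcal L$ or in $\mathcal L[1]$.*

(b) *If $gP_s\in\mathcal L[1]$, then $gT_s$ fits at $\phi$. If $gP_s\in\mathcal L$, then $gT_s^{-1}$ does.*

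(c) *Every $w\in W$ has a lift in $G$ that fits at $\phi$.*

*Proof.* (a) For $n\ge1$, comparing phases gives $\operatorname{Hom}(M^+,g\mathcal H[-n])=0$ and $\operatorname{Hom}(g\mathcal H[n],M^-)=0$. So, with respect to $g\mathcal H$, the object $M^+$ has cohomology in degrees $\le0$ and $M^-$ has cohomology in degrees $\ge0$. The long exact sequence puts both in degree $0$. If $M$ is simple, one of them is zero.

(b) This is immediate from (5) and (6).

(c) The images in $W$ of the elements that fit form a nonempty set. By (b), it is closed under right multiplication by every $s\in S$. ∎

Part (a) is standard tilting theory; see [Po, §1.1]. Choosing signs along a word as in (b) is the idea behind Dyer's Mikado braids (see [Go]) and behind [BDL, §4]. Here we apply it to the whole heart at once.

**Proposition 4.** *We have $U\cap\mathcal Z^{-1}(C)=\bigcup_{g\in\widehat G_0}gO$. The map $U\to\Upsilon_{\rm reg}$ is a covering, and $\widehat G$ is transitive on the fibres of $U\to\Upsilon_{\rm reg}/W$.*

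*Proof.* Let $\sigma\in U$ have charge in $C$. Some element of $G$ fits at some integer $n$, so by Lemma 3 a lift $g$ of $1\in W$ does. Each $gP_s$ lies in $\mathcal P(n-1,n]$ or $\mathcal P(n,n+1]$, and $\operatorname{Im}Z(gP_s)>0$. Hence all the $gP_s$ lie in whichever of the two has the form $\mathcal P(2m,2m+1]$. By (6), $g\mathcal H[-2m]=\mathcal P(0,1]$, so $\sigma\in g[-2m]\,O$. This proves the first claim.

For $g\in\widehat G_0$, the set $gO$ consists of the points with heart $g\mathcal H$ and charge in $C$. So any two of these open sets are equal or disjoint, and each maps homeomorphically onto $C$. Thus $C$ is evenly covered, and $\widehat G_0$ is transitive on its sheets. Now translate by $\mathbb R\times G$ and use (2). ∎

Let $\sigma_0\in O$ be the point with charge $Z_0$.

**Proposition 5.** *The lifts of $\gamma_s$ and $\zeta$ to $U$ that start at $\sigma_0$ end at $T_s\sigma_0$ and $[2]\sigma_0$. The set $U$ is connected.*

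*Proof.* The lift of $\zeta$ is rotation by $2\theta$.

For $\theta<\frac12$, the lift of $\gamma_s$ lies in $O$ and satisfies $\mathcal H\subset\mathcal P[\epsilon,1]$ for a fixed $\epsilon>0$. Take $\theta$ slightly larger than $\frac12$. By continuity $\mathcal H\subset\mathcal P(0,2]$, so the identity fits at $1$. Now $\operatorname{Im}Z(P_s)<0$, so Lemma 3 shows that $P_s\in\mathcal P(1,2]$ and that $T_s$ fits at $1$.

Since $Z\in sC$, every $T_sP_t$ has charge with positive imaginary part, and therefore lies in $\mathcal P(0,1]$. So the lift has entered the sheet $T_sO$ over $sC$. It stays there and ends at $T_s\sigma_0$.

It follows that $\mathbb R\times G$ preserves the path component of $U$ containing $O$. That component is therefore all of $U$. ∎

## 4. Semistable objects in the imaginary cone

This section is needed only when $W$ is infinite.

Join $a,b\in\check S$ by an edge when $n_{ab}>0$. Call a nonzero $\lambda\in\Lambda$ *fundamental* if $\lambda\ge0$, its support is connected, and $(\lambda,\beta_a)\le0$ for all $a$.

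Let $\lambda$ be fundamental and $0\le\mu\le\lambda$. Write $\mu_a=x_a\lambda_a$ with $x_a\in[0,1]$. Expanding both sides verifies an identity of Kac [Ka]:

$$(\mu,\lambda-\mu)=\sum_a x_a(1-x_a)\lambda_a(\lambda,\beta_a)-\frac12\sum_{a,b}n_{ab}\lambda_a\lambda_b(x_a-x_b)^2 .$$

Since the support is connected, it follows that

$$(\mu,\lambda-\mu)<0\quad\text{unless }\mu\in\mathbb R\lambda.\tag{7}$$

The next lemma improves an object by reversing its destabilising extension, in the spirit of Langton's elementary modifications [La].

**Lemma 6.** *Let $\sigma$ be periodic with $\mathcal H\subset\mathcal P(\phi-1,\phi+1]$, and let $\lambda$ be fundamental. Then $\mathcal L=\mathcal P(\phi-1,\phi]$ contains an object whose class in $\Lambda$ is a nonzero real multiple of $\lambda$.*

*Proof.* Order $\mathbb C$ totally by declaring $z>z'$ when $z-z'=re^{i\pi\psi}$ with $r>0$ and $\psi\in(\phi-1,\phi]$. Nonzero objects of $\mathcal L$ have positive charge.

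There are objects $M\in\mathcal H$ of class $\lambda$, for example sums of simple objects. By Lemma 3(a) they satisfy $0\le[M^-]\le\lambda$, so $Z(M^-)$ takes only finitely many values. Choose $M$ with $Z(M^-)$ minimal.

Suppose $[M^+]\notin\mathbb R\lambda$. By (7) and (4), $\operatorname{Ext}^1(M^+,M^-)\ne0$. So for some $k$ there is a nonzero morphism

$$f:M^+[-1]\longrightarrow M^-\{k\}$$

in the abelian category $\mathcal L$. Its cone $N$ sits in a triangle $M^-\{k\}\to N\to M^+$, so $N\in\mathcal H$ and $[N]=\lambda$. On the other hand, $N^-$ is the cokernel of $f$ in $\mathcal L$. Therefore

$$Z(N^-)=Z(M^-)-Z(\operatorname{im}f)<Z(M^-),$$

which contradicts minimality.

Hence both $M^+[-1]$ and $M^-$ have class in $\mathbb R\lambda$. They lie in $\mathcal L$, and at least one of the two classes is nonzero. ∎

**Lemma 7.** *Every nonzero $v\in K$ is a limit of positive multiples of vectors $p(\lambda)$ with $\lambda$ fundamental.*

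*Proof.* The form $B$ is positive definite on components of finite type. So $v$ is supported on the unique component $\Gamma'$ of infinite type. This is the only place where the hypothesis on $\Gamma$ is used.

For $a=(s,E)$, write $d_a=d(E)$ and say that $a$ lies over $s$. If $b$ lies over $t\ne s$, multiplicativity of $d$ gives

$$\sum_{a\text{ over }s}n_{ab}d_a=-B(\alpha_s,\alpha_t)\,d_b.\tag{8}$$

Let $\Delta$ be a connected component of $\check S$ lying over $\Gamma'$, and let $c_s$ be the sum of $d_a^2$ over the $a\in\Delta$ above $s$. For adjacent $s,t$, sum $n_{ab}d_ad_b$ over $a,b\in\Delta$ above $s,t$ in both orders. By (8) this gives $c_s=c_t$. So $c_s$ is a positive constant $c$ on $\Gamma'$.

Put $\check v=\sum_{a=(s,E)\in\Delta}v_sd_a\beta_a$. Then $p(\check v)=cv$. By (8), $(\check v,\beta_b)=d_bB(v,\alpha_t)\le0$ for $b\in\Delta$ over $t$. So $\check v$ lies in the rational polyhedral cone

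$$K_\Delta=\{\lambda\in\mathbb R_{\ge0}^\Delta:(\lambda,\beta_a)\le0\text{ for all }a\}.$$

Suppose $a$ is outside the support of some $\lambda\in K_\Delta$ but adjacent to it. Then $(\lambda,\beta_a)<0$, so $\lambda+\epsilon\beta_a\in K_\Delta$ for small $\epsilon>0$. Hence $\check v$ is a limit of points of $K_\Delta$ with support $\Delta$. These may be taken rational, and they are then positive multiples of fundamental vectors. ∎

**Proposition 8.** *Let $\sigma\in U$. Every nonzero $v\in I$ is a limit of real multiples of classes $\operatorname{cl}M$ of $\sigma$-semistable objects.*

*Proof.* By Lemma 7 and the definition of $I$, it suffices to show that each $u=w\,p(\lambda)$, with $w\in W$ and $\lambda$ fundamental, is such a multiple.

Take $g_0\in G$ with $g_0\mathcal H\subset\mathcal P(\psi,\psi+1)$. Choose $\phi\in[\psi,\psi+1]$ with $Z(u)\in\mathbb Re^{i\pi\phi}$. Then $g_0$ fits at $\phi$, so by Lemma 3(c) some lift $g$ of $w$ does.

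Apply Lemma 6 to $g^{-1}\sigma$, and apply $g$ to the resulting object. We get $M\in\mathcal P(\phi-1,\phi]$ with $\operatorname{cl}M$ a nonzero multiple of $u$. Since $Z(M)\in\mathbb Re^{i\pi\phi}$, every HN factor of $M$ has phase $\phi$. So $M$ is semistable. ∎

## 5. Proof of parts 1 and 2

We show that $U$ is closed. Let $\sigma=(Z,\mathcal P)$ lie in the closure of $U$. Then $\sigma$ is periodic. Choose $\tau\in U$ with $\operatorname{dist}(\sigma,\tau)<\frac14$.

*The charge $Z$ vanishes on no root.* We have $g\mathcal H\subset\mathcal P(\psi-\frac14,\psi+\frac54)$ for some $g$ and $\psi$. So for $\sigma$, the element $g$ fits at $\psi+\frac12$. By Lemma 3, each root $w\alpha_s$ is the class of a nonzero object of $\mathcal L$ or $\mathcal L[1]$. Such an object has nonzero charge.

*The charge $Z$ vanishes nowhere on $I\setminus0$.* Let $M$ be $\tau$-semistable of phase $\phi$. Its HN factors $M_j$ for $\sigma$ have phases within $\frac14$ of $\phi$. The support property of $\sigma$ gives a constant $c$, independent of $M$, with

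$$\|\operatorname{cl}M\|\le c\sum_j|Z(M_j)|\le\sqrt2\,c\,|Z(M)|.$$

By Proposition 8 applied to $\tau$, we get $\|v\|\le\sqrt2\,c\,|Z(v)|$ for all $v\in I$.

*The point $\sigma$ lies in $U$.* We have shown that $Z\in\Upsilon_{\rm reg}$. By (2), after translating by $\mathbb R\times G$ we may assume $Z\in C$. Choose $\epsilon>0$ such that all $Z(\alpha_s)$ have phase in $(\epsilon,1-\epsilon)$. Choose $\tau'=(Z',\mathcal P')\in U$ with $\operatorname{dist}(\sigma,\tau')<\epsilon$ and with the same property for $Z'$. By Proposition 4, $\tau'\in gO$ for some $g\in\widehat G_0$. Then

$$g\mathcal H\subset\mathcal P'(\epsilon,1-\epsilon)\subset\mathcal P(0,1),$$

so $\sigma\in gO\subset U$.

Thus $U$ is open, closed and connected, and it contains $O$. Hence $U=\operatorname{Stab}^\dagger_{\mathcal C}(\mathcal D)$. Proposition 4 gives part 1 and the regularity in part 2.

The deck transformation attached to a loop is the unique one that sends $\sigma_0$ to the endpoint of the lifted loop. So Proposition 5 gives the rest of part 2. ∎

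## 6. Proof of part 3

The following is a compressed form of the argument with extreme summands in [HL, §7.7]. It was not needed for parts 1 and 2.

**Lemma 9.** *Let $g$ be a tensor product of complexes $T_s^{\pm1}$ with $g\mathcal H=\mathcal H$. Then $g$ is homotopy equivalent to the bimodule $A$.*

*Proof.* The functor $g$ permutes the simple objects of $\mathcal H$. So, as a complex of left modules, $g=\bigoplus_s gP_s$ is equivalent to a sum of objects $P_a\{k\}$. Hence $H^n(g)$ lives in internal degrees $j$ with $0\le j+n\le2$.

The summands of $g$ are one copy of $A$, in degree $0$, and bimodules $Q=Ae_s\otimes E\otimes e_tA\langle k\rangle$ with $E$ simple. The lowest and highest internal degrees of $Q$ are $k$ and $k+4$. Since $\operatorname{Hom}(Q,Q')=\operatorname{Hom}(E\langle k\rangle,e_sQ'e_t)$, a nonzero map $Q\to Q'$ is either invertible or has $k>k'$.

Cancel all invertible components between the $Q$'s. Give a summand $Q$ in cohomological degree $n$ the weight $(k+n,-n)$, ordered lexicographically. Every nonzero component of the differential between $Q$'s now lowers both $k$ and the weight. Suppose that some $Q$ remains.

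Take $Q$ of least weight. No component links its part of internal degree $k$ to another $Q'$. Either that part survives in cohomology, so $k+n\ge0$, or it is linked to $A$, so $n=\pm1$ and $k\ge0$. In both cases the weight is at least $(-1,1)$.

Take $Q$ of greatest weight, and argue in the same way with its part of degree $k+4$. Either $k+4+n\le2$, or $n=\pm1$ and $k+4\le2$. In both cases the weight is at most $(-1,-1)$.

The greatest weight is thus smaller than the least, a contradiction. So only $A$ remains. ∎

If $g\in G$ fixes a point of $U$, it is a deck transformation with a fixed point. It therefore fixes $\sigma_0$, so $g\mathcal H=\mathcal H$, and $g=1$ by Lemma 9. Thus $G$ acts freely.

By part 2, the $T_s$ satisfy the braid relations as deck transformations. By freeness they satisfy them in $G$. Since $[2]$ is central, part 3 follows. ∎

## 7. Graphs with several infinite components

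**Proposition 10.** *Let $\Gamma$ be any Coxeter graph, with components $\Gamma_1,\dots,\Gamma_r$. Then $\mathcal Z$ is a covering map from $\operatorname{Stab}^\dagger_{\mathcal C}(\mathcal D)$ onto $\prod_j\Upsilon_{\rm reg}(\Gamma_j)$, and parts 2 and 3 of the Theorem hold in each factor. If two components are of infinite type, this image is not contained in $\Upsilon_{\rm reg}(\Gamma)$.*

*Proof.* The category $\mathcal D$ is the orthogonal direct sum of the categories of the $\Gamma_j$, all built over $\mathcal C$. Each $\mathcal P(\phi)$ is closed under sums and summands, so $X$ is the product of the corresponding spaces. We used only the properties of $\mathcal C$ listed in §2.2, so the Theorem applies to each factor.

Suppose that $\Gamma_1$ and $\Gamma_2$ are of infinite type. Choose $v_j\in I(\Gamma_j)$ with $h(v_j)=1$ for $j=1,2$. Let $Z$ equal $-ih$ on the span of $\Gamma_1$ and $ih$ on the other components. Then $Z\in\prod_j\Upsilon_{\rm reg}(\Gamma_j)$, but $Z$ vanishes on $v_1+v_2\in I(\Gamma)\setminus0$. ∎

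The smallest such graph is $\widetilde A_1\sqcup\widetilde A_1$. So the Theorem covers exactly the graphs for which the statement of [HL] holds.
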